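\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{A Local Grading Axiom for Gromov-Witten Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rmkp}{Remark}
\newenvironment{rmk}{\begin{rmkp}\rm}{\end{rmkp}}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}{\nolinebreak $\Box$ \end{trivlist}}
\newcommand{\ol}{\overline}
\renewcommand{\O}{{\cal O}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\bM}{{\bf M}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cof}{{\mathfrak c}}
\newcommand{\virt}{{\rm virt}}
\newcommand{\ev}{\mathop{\rm ev}\nolimits}
\newcommand{\rk}{\mathop{\rm rk}}
\newcommand{\Eu}{\mathop{\rm Eu}\nolimits}

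\begin{document} \sloppy
\maketitle
\begin{abstract}
The Gromov-Witten classes of every smooth complex projective variety are shown to satisfy, in every genus, an equation in the coherent cohomology of the stack of stable curves. Its integral over the fibres of the universal curve is the grading axiom. The equation constrains the classes themselves. It does not follow from the Kontsevich-Manin axioms together with any condition on descendant invariants.
\end{abstract}

\subsection{Introduction}

In \cite{B}, the virtual classes of \cite{BF} were used to attach to every smooth projective variety $V$ its Gromov-Witten classes
$$I_{g,n,\beta}:H^*(V)^{\otimes n}\longrightarrow H^*(\ol{M}_{g,n}),$$
and the axioms of \cite{KM} and \cite{BM} were verified. What else is true of these classes? Levine and Pandharipande \cite{LP} expect them to be tautological. This is known if the quantum cohomology is semisimple \cite{T}, for curves \cite{Ja} and for complete intersections \cite{ABPZ}; see \cite{R} for a survey. It does not follow from the axioms \cite{PZ}. The Virasoro constraints, of which a proof is given in \cite{LW}, only involve the integrals of $I_{g,n,\beta}$ against tautological classes, and so say nothing about the rest of the class.

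In this paper we prove a further axiom, valid for all $V$ and all $g$, which concerns the whole class. We do not settle the question of \cite{LP}.

We work over $\cc$ and write $H^{a,b}(Y)=H^b(Y,\Omega^a_Y)$, suppressing Tate twists. Let $2g-2+n>0$, put $B=\ol{M}_{g,n}$ and $m=\dim B$, and let $p:C\to B$ be the universal curve, so that $C=\ol{M}_{g,n+1}$. Write $K=c_1(\omega_p)$, and let $s_i$ denote both the $i$-th section and its class. Put
$$W=(Rp_*\O_C)^\vee=Rp_*\omega_p[1].$$
This complex is an extension of $\O_B$ by the shifted Hodge bundle.

If $\TT_p$ is the relative tangent complex, we have $T_B=Rp_*\TT_p(-\sum s_i)[1]$. Thus $T_B$ is a module over $Rp_*\O_C$. Transposing the multiplication gives a morphism $\Omega_B\to\Omega_B\otimes W$ in the derived category, which we extend to $\Omega_B^a$ by the Leibniz rule. We get a derivation
$$J:H^{a,b}(B)\longrightarrow H^b(B,\Omega^a_B\otimes W).$$
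The group on the right is Serre dual to $H^{m-b}(C,p^*\Omega_B^{m-a})$, which maps to $H^{m-a,m-b}(C)$. Transposing this map gives
$$v:H^{a+1,b+1}(C)\longrightarrow H^b(B,\Omega^a_B\otimes W).$$
The projection $W\to\O_B$ takes $J\alpha$ to $a\alpha$, and $v(\xi)$ to $p_*\xi$. So $J$ spreads the Hodge degree of a class out over the curve.

\begin{them}\label{main}
Let $V$ be a smooth projective variety of dimension $r$, and let $\gamma=\gamma_1\otimes\ldots\otimes\gamma_n$ with $\gamma_i\in H^{a_i,b_i}(V)$. Then for all $g$ and $\beta$ we have
$$J\,I_{g,n,\beta}(\gamma)=v\Big(\big(\tfrac r2K+\textstyle\sum_i a_is_i\big)\,p^*I_{g,n,\beta}(\gamma)-I_{g,n+1,\beta}(\gamma\otimes c_1(V))\Big).$$
\end{them}

Projecting along $W\to\O_B$ and using the divisor axiom, we recover the fact that $I_{g,n,\beta}(\gamma)$ has Hodge degree $r(g-1)+\sum a_i-\int_\beta c_1(V)$. In genus zero $W=\O_B$, and the theorem says no more than this. In positive genus it has a second component, with values in the Hodge bundle.

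Part of the equation can be read in singular cohomology. The simplest non-tautological classes are the holomorphic forms of top degree on $\ol{M}_{g,n}$, such as the form on $\ol{M}_{1,11}$ given by the cusp form of weight twelve. Pairing the Gromov-Witten classes with the conjugate of such a form gives a tensor field on the big quantum cohomology of $V$. We show that the Euler vector field lies in the kernel of this tensor (Corollary~\ref{euler}). We also show that the axiom is independent of the known ones (Proposition~\ref{indep}).

The proof runs as follows. The tangent complex of the derived stack of stable maps is a module over the functions on the curve, compatibly with stabilization and evaluation. Integration against the virtual class factors through the determinant of the cotangent complex. The functions act on this determinant by a character, which we compute.

\smallskip

The closest earlier work is \cite{LW}. The cofactor map of Lemma~\ref{cofactor}, its use in computing virtual integrals, and the presentation of the tangent complex in Section~\ref{check} are taken from there. We include proofs, and do not use the main theorem of [ibid.]. That the grading axiom is the integral of a local anomaly is familiar in physics \cite{Wi}. The example in Proposition~\ref{indep} is that of \cite{PZ}.

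\subsection{Preliminaries on Families of Curves}

On derived stacks, pullbacks, tensor products and exterior powers are derived. Hodge classes are multiplied with the Koszul sign rule; all the operators we introduce are even.

Let $\pi:\cC\to S$ be a prestable curve over a derived stack, and $W=(R\pi_*\O)^\vee$. This complex is perfect of amplitude $[-1,0]$, so $\O_S\oplus W$ defines a derived square zero extension $S[W]$ of $S$.

By an {\em action} on a perfect complex $A$ over $S$ we mean a morphism $j:A\to A\otimes W$. Equivalently, it is an automorphism $1+j$ of the pullback of $A$ to $S[W]$ which reduces to the identity. A morphism is {\em equivariant} if it commutes with the actions up to homotopy. Tensor products, exterior powers and determinants inherit actions, and natural transformations between such constructions are equivariant. On $A^\vee$ we use the transposed action. An action on a line bundle is an element of $H^0(S,W)$. For both $\det A$ and $\det A^\vee$ this element is the trace of $j$.

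The identity of $R\pi_*\O$ is a class $u\in H^0(\cC,\pi^*W)$, and $1+u$ is a unit on $\cC\times_SS[W]$. Multiplication by it defines an action on $R\pi_*F$, for every perfect complex $F$ on $\cC$. Denote its trace by
$$\chi(F)\in H^0(S,W).$$
Every morphism $F\to F'$ induces an equivariant morphism of direct images. The class $\chi(F)$ commutes with base change, and is additive in exact triangles because the determinant is multiplicative. If $s$ is a section through the smooth locus, the action on $R\pi_*s_*G=G$ is by the scalar $e_s=s^*u$.

Now let $S$ be smooth. For a line bundle $L$ on $\cC$ let
$$v(L)\in H^1(\cC,\omega_\pi)=H^0(S,W)$$
be the image of the class of $L$ under $d\log$, with the sign chosen so that $v(\O(s))=e_s$. If $S$ is proper of dimension $k$, and $w\in H^k(\cC,\pi^*\Omega^k_S)=H^k(S,\Omega_S^k\otimes W^\vee)$, we have
\begin{equation}\label{fibre}
\int_S\langle v(L),w\rangle=\int_{\cC}c_1(L)\,w .
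\end{equation}
Indeed, the trace map of $\cC$ is the composition of those of $\pi$ and $S$, and on forms of top degree it is integration over the fundamental cycle \cite{Li}. In particular, over $B$ we have $v(L)=v(c_1(L))$ in the notation of the introduction.

\begin{prop}\label{trace}
Let $S$ be a smooth projective variety and $\pi$ projective, or let $\pi$ be the universal curve over $B$. For every perfect complex $F$ on $\cC$,
$$\chi(F)=v(\det F)-\tfrac12(\rk F)\,v(\omega_\pi).$$
\end{prop}
\begin{pf}
The stack $B$ is covered generically finitely by a smooth projective variety, and pullback to this cover is injective on $H^0(W)$. So we may assume that $S$ is a variety. We claim that
\begin{equation}\label{step}
\chi(F)=(\rk F)\,\chi(\O)+v(\det F).
\end{equation}
Both sides are additive. If $\O(1)$ is very ample on $\cC$, then $1-[\O(1)]$ is nilpotent in $K_0(\cC)$. So we may assume that $F$ is a vector bundle of rank $e$ which on every fibre has no $H^1$, and whose sections on every fibre surject onto each subscheme of length two.

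Consider the total space of the vector bundle $(\pi_*F)^{\oplus e}$, and the tautological map $\sigma:\O^e\to F$ on the curve over it. Let $U$ be the open subset over which $\det\sigma$ does not vanish on any component of a fibre. Evaluating at two points of a component shows that the complement of $U$ has codimension at least two. Since $W$ has amplitude $[-1,0]$, the map $H^0(S,W)\to H^0(U,W)$ is injective. So we may check (\ref{step}) over $U$.

There, the divisor $D$ of $\det\sigma$ is finite and flat over $U$, and the cokernel $Q$ of $\sigma$ is an $\O_D$-module, flat over $U$. Both $\chi(Q)=\chi(F)-e\chi(\O)$ and $v(\O(D))$, viewed as maps $R\pi_*\O\to\O_U$, factor through $\pi_*\O_D$. The first sends a function $h$ on $D$ to its trace on $\pi_*Q$. The second sends it to the residue of $h\,dt/t$, where $t$ is a local equation of $D$. Over the generic point of $U$ the divisor $D$ is reduced and avoids the nodes, and $Q$ is a line bundle on it. So there both maps send $h$ to the sum of its values. Being maps of vector bundles over a reduced base, they agree. This proves (\ref{step}).

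By Serre duality $\chi(\omega_\pi)=-\chi(\O)$. Putting $F=\omega_\pi$ in (\ref{step}) now gives $\chi(\O)=-\frac12v(\omega_\pi)$.
\end{pf}

\begin{rmk}\label{contr}
Forgetting markings and stabilizing does not change the algebra $R\pi_*\O$. So it does not change $W$, $u$, the classes $e_s$ of the remaining sections, or $v(\omega_\pi)=-2\chi(\O)$.
\end{rmk}

\subsection{The Virtual Class as a Trace}

Let $\bM$ be the derived stack of stable maps of type $(g,n,\beta)$ to $V$, and $M=\ol{M}_{g,n}(V,\beta)$ its truncation. It is quasi-smooth of virtual dimension
$$d=m-r(g-1)+\textstyle\int_\beta c_1(V),$$
and induces on $M$ the usual obstruction theory \cite{STV}. Write $\pi:\cC\to\bM$ for the universal curve and $f:\cC\to V$ for the universal map. We assume $d\geq0$.

A class in $H^d(\bM,\bigwedge^d\LL_{\bM})$ can be integrated over any rational $d$-cycle on $M$. To do this, write the cycle as a combination of images of smooth projective varieties, and pull the class back to them. The result depends only on the rational equivalence class of the cycle, as one sees by resolving a rational equivalence.

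\begin{lem}\label{cofactor}
For perfect complexes $A$ of amplitude $[0,1]$ and rank $d$ on derived stacks, there is a morphism
$$\cof:{\textstyle\bigwedge^d}A^\vee\longrightarrow\det A^\vee,$$
natural for base change and for equivalences. If $A=[A^0\to A^1]$, it is given by wedge product with the top exterior power of $(A^1)^\vee\to(A^0)^\vee$.
\end{lem}
\begin{pf}
(See \cite{LW}, Lemma~4.1.) The stack of all such complexes is smooth, with charts given by spaces of matrices. So it suffices to construct $\cof$ on this classical stack. There the source is connective and the target is a line bundle, so a morphism is the same as a map of zeroth cohomology sheaves. The formula defines such a map on every chart. With the usual sign convention for determinants, it is the identity over the dense open locus where $A$ is a vector bundle. Hence it descends.
\end{pf}

We shall need a smooth ambient stack.

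\begin{lem}\label{embed}
There is a closed immersion of $\bM$ into an irreducible smooth separated Deligne-Mumford stack $\cA$ of finite type.
\end{lem}
\begin{pf}
Choose a very ample $\O_V(1)$. For large $l$, the direct image $H$ of $(\omega_\pi(\sum s_i)\otimes f^*\O_V(3))^{l}$ is a vector bundle on $\bM$, and automorphisms of stable maps act faithfully on its fibres. So the frame bundle $P$ of $H$ over $M$ is affine over the coarse moduli space $M_c$. Let $G$ be its structure group. The space $M_c$ is projective. The proof of this fact (\cite{FP}, Section~4, or \cite{Co}) gives an ample line bundle $\O(1)$ on $M_c$ built from determinants of cohomology of line bundles $\omega_\pi(\sum s_i)^i\otimes f^*\O_V(j)$. Thus $\O(1)$ is defined on $\bM$.

For large $k$, sections of $\O(k)$ embed $M_c$ into a projective space $\pp$. Moreover, there is a representation $U$ of $G$, with irreducible summands from a list independent of $k$, and a section of $U(H)\otimes\O(k)$ which embeds $P$ as a closed subscheme of the total space $X$ of $U\otimes\O_{\pp}(1)$. The structure sheaf of $\bM$ has finitely many homotopy sheaves, all coherent. So by Serre vanishing these sections lift to $\bM$, if $k$ is large. We get a closed immersion $\bM\to[X/G]$. The points of $P$ have closed orbits and finite stabilizers. So we may take for $\cA$ the quotient of the properly stable locus of $X$.
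\end{pf}

Essential is the following description of the virtual class.

\begin{prop}\label{virt}
There is a linear form $\tau$ on $H^d(\bM,\det\LL_{\bM})$ such that
$$\tau(\cof(\alpha))=\int_{[M]^{\virt}}\alpha\qquad\mbox{for all }\alpha\in H^d(\bM,{\textstyle\bigwedge^d}\LL_{\bM}).$$
\end{prop}
\begin{pf}
Choose a proper, surjective, generically finite morphism $A'\to\cA$ from a smooth quasi-projective variety, and a smooth projective compactification $A$ of $A'$. Then $Z=\bM\times_{\cA}A'$ is proper, so $i:Z\to A$ is a quasi-smooth closed immersion. Let $N$ be its normal bundle and $c$ the rank of $N$, so that $\dim A=c+d$. The virtual class of $Z$ is the intersection of the classical normal cone of $i$ with the zero section of $N$. It pushes forward to $\deg(A'/\cA)[M]^{\virt}$. Pullback of top forms from $\cA$ to $A'$ gives a map from $\det\LL_{\bM}$ to $\det\LL_Z=\Omega_A^{c+d}\otimes\det N$, compatible with $\cof$. So it suffices to prove the proposition for $Z$.

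Let $j:Z\times\pp^1\to{\cal D}$ be the derived deformation to the normal bundle \cite{KR}. Over $\pp^1-\{0\}$ it is the constant family with fibre $i$, and over $0$ it is the zero section of $N$. Locally $j$ is the zero locus of $c$ functions, so $j^!\O\otimes\det N_j^{-1}[c]$ is a line bundle, and its formation commutes with base change. Over $\mathbb A^1$ it is $\mathbb G_m$-equivariant, and over $0$ it is equivariantly trivialized by the Koszul complex. An equivariant line bundle on $Z\times\mathbb A^1$ of weight zero at the origin is pulled back from $Z$. So the trivialization extends, and it is constant over $\pp^1-\{0\}$. We use it to identify $j^!\O$ with $\det N_j[-c]$, and define $\tau$ as the composition
$$H^d(Z,\Omega_A^{c+d}\otimes\det N)=H^{c+d}(Z,i^!\Omega_A^{c+d})\longrightarrow H^{c+d,c+d}(A)=\cc.$$

Let $\ol{Y}$ be a projective resolution of the classical blow-up of $A\times\pp^1$ along $Z\times0$. Choose it to be an isomorphism away from the fibre over $0$, and such that this fibre is a divisor $\sum m_kY_k$ with smooth components. The classical deformation space is open in the blow-up and closed in $\cal D$. Let $Y\subset\ol{Y}$ be its preimage. The base change of $j$ to $Y$ is a quasi-smooth closed immersion $Z_Y\to Y$ with proper source, and we view it as a closed immersion into $\ol{Y}$. Wedge product with the conormal bundle gives a map
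$${\textstyle\bigwedge^d}\LL_{Z_Y}\longrightarrow\Omega^{c+d}_{\ol{Y}}\otimes\det N_j .$$
Applying this to the pullback of $\alpha$, and then the counit of $j^!$, we get a class $\xi\in H^{c+d,c+d}(\ol{Y})$. This construction commutes with restriction to smooth subvarieties of $\ol{Y}$. Since the fibres of $\ol{Y}\to\pp^1$ are cohomologous,
$$\tau(\cof(\alpha))=\sum_km_k\int_{Y_k}\xi .$$

Only the components $Y_k$ which meet $Y$ contribute. Such a component maps to the exceptional divisor of the blow-up, and hence to $Z$; call this map $q_k$. On $Y_k\cap Y$, the base change of $j$ is the zero locus of the tautological section of $q_k^*N$. So $\xi|_{Y_k}$ is the product of $q_k^*\alpha$ with the pullback, under this section, of the Koszul class of the zero section. Up to a sign depending only on $c$, which we absorb into $\tau$, this Koszul class is the cycle class of the zero section in Hodge cohomology with supports. Cycle classes with supports commute with refined pullback between smooth varieties (\cite{CR}, Section~3.1). Therefore $\int_{Y_k}\xi$ is the integral of $\alpha$ over $0_N^![Y_k\cap Y]$. Finally, $\sum m_k[Y_k\cap Y]$ pushes forward to the class of the normal cone.
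\end{pf}

\subsection{Checking the Axiom}\label{check}

Let $\epsilon:\bM\to B$ be the stabilization morphism, and $\rho:\cC\to\bM\times_BC$ the contraction. We have $R\rho_*\O=\O$, so the complex $W$ on $\bM$ is the pullback of the one on $B$. Write $e_i=e_{s_i}$.

\subsubsection{The Action on the Tangent Complex}

Define the perfect complex
$$\cN=\mathop{\rm cone}\big(\TT_\pi(-\textstyle\sum s_i)\stackrel{df}{\longrightarrow}f^*T_V\big)$$
on $\cC$. It has rank $r-1$ and determinant $f^*\det T_V\otimes\omega_\pi(\sum s_i)$. Let $N_i$ be the normal line of $s_i$, and $\TT'_{\cC}$ the fibre of $\TT_{\cC}\to\bigoplus s_{i*}N_i$. There is an exact triangle
\begin{equation}\label{tri}
\TT_\pi(-\textstyle\sum s_i)\longrightarrow\TT'_{\cC}\longrightarrow\pi^*\TT_{\bM}.
\end{equation}
So $df:\TT'_{\cC}\to f^*T_V$ induces a map $\pi^*\TT_{\bM}\to\cN$. Its adjoint
$$\TT_{\bM}\longrightarrow R\pi_*\cN$$
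is an equivalence (\cite{STV}, Section~2.2, and \cite{LW}, Section~5.1). Indeed, it induces the standard identification of the tangent complex relative to the stack of prestable marked curves with $R\pi_*f^*T_V$, and the Kodaira-Spencer equivalence for that stack. Thus $\TT_{\bM}$ has an action, of trace $\chi(\cN)$. The same construction, with $V$ a point, gives the action on $T_B$ which defines $J$. Let $\chi_B$ be the trace of the latter.

\begin{lem}\label{equi}
The morphisms $d\epsilon:\TT_{\bM}\to\epsilon^*T_B$ and $d\ev_i:\TT_{\bM}\to\ev_i^*T_V$ are equivariant, if $\ev_i^*T_V$ is given the scalar action $e_i$.
\end{lem}
\begin{pf}
It suffices to see that both are direct images of morphisms of complexes on a curve.

The contraction $\rho$ commutes with the sections. So its differential maps $R\rho_*$ of the triangle (\ref{tri}) to the pullback of the analogous triangle on $C$. Comparing boundary maps, we see that $d\epsilon$ is the direct image of the composition
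$$R\rho_*\cN\longrightarrow R\rho_*\TT_\pi(-\textstyle\sum s_i)[1]\longrightarrow\TT_p(-\sum s_i)[1]$$
on $\bM\times_BC$.

The restriction $f^*T_V\to s_{i*}\ev_i^*T_V$ is canonically null on $\TT_\pi(-\sum s_j)$, so it induces a map $\cN\to s_{i*}\ev_i^*T_V$. Along $s_i$, the map $\TT'_{\cC}\to\TT_{\cC}$ factors through the projection to $\TT_{\bM}$ followed by $ds_i$. Hence the direct image of our map is $df\circ ds_i=d\ev_i$.
\end{pf}

By Proposition~\ref{trace} we have
\begin{equation}\label{chiB}
\chi_B=\tfrac32v(K)+\textstyle\sum e_i .
\end{equation}
After pullback to any smooth projective variety mapping to $M$, the same proposition and Remark~\ref{contr} give
\begin{equation}\label{chiM}
\chi(\cN)=v(f^*\det T_V)+\tfrac{3-r}2v(\omega_\pi)+\textstyle\sum e_i=\chi_B-\tfrac r2v(K)+v(f^*\det T_V).
\end{equation}

\subsubsection{Proof of Theorem~\ref{main}}

Write $I=I_{g,n,\beta}(\gamma)$, $I'=I_{g,n+1,\beta}(\gamma\otimes c_1(V))$ and $\Gamma=\prod\ev_i^*\gamma_i$. Then $I$ has type $(a,b)$ and $I'$ has type $(a+1,b+1)$, where
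$$a=m-d+\textstyle\sum a_i,\qquad b=m-d+\sum b_i .$$
We may assume that $0\leq a\leq m$, since otherwise the equation takes place in the zero group. In particular $d\geq0$. By Serre duality it suffices to pair the equation with an arbitrary class
$$w\in H^{m-b}(C,p^*\Omega_B^{m-a})=H^{m-b}(B,\Omega_B^{m-a}\otimes W^\vee).$$
Let $\langle J,w\rangle\in H^{m-a,m-b}(B)$ be the class obtained by applying the action on $\Omega_B^{m-a}$ to $w$, and contracting $W$ with $W^\vee$.

First consider $B$. The wedge product $\Omega_B^a\otimes\Omega_B^{m-a}\to\Omega_B^m$ is equivariant. Hence
\begin{equation}\label{one}
\int_B\langle JI,w\rangle+\int_BI\,\langle J,w\rangle=\int_BI\,\langle\chi_B,w\rangle .
\end{equation}

Next consider $\bM$, and the composition
$$\bigotimes_i\ev_i^*\Omega_V^{a_i}\otimes\epsilon^*\Omega_B^{m-a}\longrightarrow{\textstyle\bigwedge^d}\LL_{\bM}\stackrel{\cof}{\longrightarrow}\det\LL_{\bM}.$$
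The first arrow is equivariant by Lemma~\ref{equi}. The second is equivariant because $\cof$ is natural for the automorphism $1+j$ over $\bM[W]$. The action on the source is $J+\sum a_ie_i$, and that on the target is $\chi(\cN)$. Apply the resulting identity to $\Gamma\otimes w$, contract $W$ with $W^\vee$, and apply $\tau$. By Proposition~\ref{virt} we get
$$\int_{[M]^{\virt}}\Gamma\,\Big(\langle J,w\rangle+\sum_i a_i\langle e_i,w\rangle\Big)=\int_{[M]^{\virt}}\Gamma\,\langle\chi(\cN),w\rangle .$$

These integrals are computed on smooth projective varieties mapping to $M$, so we may substitute (\ref{chiM}). By (\ref{fibre}), the term $v(f^*\det T_V)$ contributes
$$\int_{\pi^*[M]^{\virt}}\Gamma\cdot f^*c_1(V)\cdot\rho^*w=\int_CI'\,w .$$
Here we have used that $\pi^*[M]^{\virt}$ is the virtual class of $\ol{M}_{g,n+1}(V,\beta)$, which is Axiom~IV of \cite{B}. All other terms are $\Gamma$ times a class pulled back from $B$. Thus
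\begin{equation}\label{two}
\int_BI\,\Big\langle\chi_B-\tfrac r2v(K)-\sum_i a_ie_i,w\Big\rangle+\int_CI'\,w=\int_BI\,\langle J,w\rangle .
\end{equation}
Combining (\ref{one}) and (\ref{two}) gives
$$\int_B\langle JI,w\rangle=\int_BI\,\Big\langle\tfrac r2v(K)+\sum_i a_ie_i,w\Big\rangle-\int_CI'\,w .$$
By (\ref{fibre}), the right hand side is the integral of $w$ against $(\frac r2K+\sum a_is_i)\,p^*I-I'$ over $C$. This finishes the proof of Theorem~\ref{main}.

\begin{rmk}
The theorem implies a condition which does not mention $V$: the derivation $J$ takes every Gromov-Witten class into the image of $v$. We do not know how far this condition is from forcing a class to be tautological.
\end{rmk}

\subsection{Holomorphic Forms}

In top holomorphic degree, the axiom becomes an identity in singular cohomology. It determines the class with an insertion of $c_1(V)$, whereas the divisor axiom only gives its direct image.

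\begin{cor}\label{top}
If $\sum a_i$ is equal to the virtual dimension of $\ol{M}_{g,n}(V,\beta)$, then
$$I_{g,n+1,\beta}(\gamma\otimes c_1(V))=\Big(\tfrac{r-3}2K+\sum_i(a_i-1)s_i\Big)\,p^*I_{g,n,\beta}(\gamma)$$
in $H^*(\ol{M}_{g,n+1})$.
\end{cor}
\begin{pf}
We have $a=m$. So $J$ is multiplication by the class (\ref{chiB}). Moreover, $v$ is an isomorphism, being the transpose of the identity of $H^{m-b}(C,\O)$.
\end{pf}

\subsubsection{The Euler Field}

Let $n\geq1$ and $m>0$, and let $\eta\in H^{m,0}(\ol{M}_{g,n})$. For $t\in H^*(V)$ define, as a formal series on the superspace $H^*(V)$,
$$\Theta_t(\gamma_1,\ldots,\gamma_n)=\sum_{k\geq0}\frac1{k!}\int_{\ol{M}_{g,n+k}}\ol{\eta}\cdot I_{g,n+k,\beta}(\gamma\otimes t^{\otimes k}).$$
Here $\ol{\eta}$ is pulled back by forgetting the last $k$ markings. Tautological classes pair trivially with $\ol{\eta}$, so $\Theta$ is an obstruction to the statement expected in \cite{LP}. If $t^{(a)}$ denotes the component of $t$ in $H^{a,*}(V)$, the Euler field is
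$$\Eu(t)=c_1(V)+\sum_a(1-a)\,t^{(a)}.$$

\begin{cor}\label{euler}
For all $V$, $g$, $\beta$ and $\eta$, the tensor $\Theta_t$ vanishes as soon as one of its arguments is $\Eu(t)$.
\end{cor}
\begin{pf}
For $\beta=0$ the classes are tautological by Axiom~I of \cite{B}, so $\Theta=0$. Let $\beta\not=0$. Permuting the markings, we may consider the last argument. We may assume $\eta\not=0$. Then $(g,n-1)$ is stable, since $\ol{M}_{1,1}$ has no holomorphic one-form.

Let $w$ be the pullback of $\ol{\eta}$ to the universal curve over $\ol{M}_{g,n+k}$, under the map which keeps the first $n-1$ markings and uses the moving point as the $n$-th. Pair Corollary~\ref{top}, for $n+k$ markings, with $w$. (If its hypothesis fails, all terms pair to zero with $w$, for reasons of type.) There are three kinds of terms on the right.
\begin{enumerate}
\item For $i<n$, the class $s_i^*w$ is pulled back from the restriction of $\ol{\eta}$ to a boundary divisor, and so it vanishes.
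\item By Remark~\ref{contr}, the class $\langle v(K),w\rangle$ is pulled back from $H^{0,m}(\ol{M}_{g,n-1})=0$.
\item For $i\geq n$, the class $s_i^*w$ is $\ol{\eta}$, with the $i$-th marking in the $n$-th place.
\end{enumerate}
Take the last $k$ insertions equal to $t$, and sum over $k$. The terms with $i>n$ insert $\sum(a-1)t^{(a)}$ in the $n$-th place and differentiate in the direction $\gamma_n$. The term $i=n$ is $(a_n-1)\Theta_t(\gamma)$. Since the derivative of $\Eu$ in the direction $\gamma_n$ is $(1-a_n)\gamma_n$, the identity says that
$$\partial_{\gamma_n}\Big(\Theta_t\big(\gamma_1,\ldots,\gamma_{n-1},\Eu(t)\big)\Big)=0 .$$
Now let $\gamma_n$ be an ample class. By the divisor axiom, the left hand side is $\int_\beta\gamma_n$ times $\Theta_t(\gamma_1,\ldots,\gamma_{n-1},\Eu(t))$. As $\int_\beta\gamma_n\not=0$, the corollary follows.
\end{pf}

\subsubsection{Independence}

The equation of Theorem~\ref{main} makes sense for any cohomological field theory whose state space is bigraded, given a dimension $r$ and a class $c_1$ of type $(1,1)$.

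\begin{prop}\label{indep}
There are two cohomological field theories with unit, on the same bigraded state space, which both satisfy the grading axiom for both Hodge degrees and have the same descendant invariants, but of which only one satisfies the equation of Theorem~\ref{main}.
\end{prop}
\begin{pf}
Let $H$ be the cohomology algebra of a curve of genus eleven, with symplectic basis $x_1,\ldots,x_{11},y_1,\ldots,y_{11}$ of its odd part. Put $r=1$ and $c_1=0$. Choose integers $a_1,\ldots,a_{11}$ with sum $11$, not all equal to $1$. Give $x_i$ the formal type $(a_i,1-a_i)$ and $y_i$ the type $(1-a_i,a_i)$.

Let $I$ be the topological field theory of $H$. It vanishes for $g\geq2$, and for $g=1$ unless all insertions are units. It satisfies the equation. For $g=0$ this is the grading axiom. For $g=1$ it holds because $v(K)=0$, by Remark~\ref{contr} and the fact that over $\ol{M}_{1,1}$ the dualizing sheaf is pulled back from the base.

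Let $0\not=\eta\in H^{11,0}(\ol{M}_{1,11})$. This form is alternating, and restricts to zero on the boundary. Define $\tilde I$ by setting $\tilde I_{1,n}(x_1,\ldots,x_{11},1,\ldots,1)$ equal to the pullback of $\eta$, extending by symmetry, and letting $\tilde I$ agree with $I$ on all other tensors of basis elements. This is a cohomological field theory with unit \cite{PZ}. It satisfies the grading axiom because $\sum a_i=11$. It has the same descendant invariants as $I$ because $\eta$ has odd degree.

If $\tilde I$ satisfied the equation, Corollary~\ref{top} would give $(\sum(a_i-1)s_i-K)\,p^*\eta=0$. Let $w$ be the pullback of $\ol{\eta}$ in which the moving point replaces the $j$-th marking. Pairing with $w$ gives $(a_j-1)\int\eta\,\ol{\eta}=0$. This is false for some $j$.
\end{pf}

\end{document}
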